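\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}[lem]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Constructing Near Spanning Trees Locally:\\ The Exact Threshold and Nearly Optimal Deterministic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local sparse spanning graph algorithm receives an edge of a connected bounded-degree $n$-vertex graph, inspects a small part of the graph, and tells whether the edge lies in one fixed connected spanning subgraph with fewer than $(1+\eps)n$ edges. Suppose that all $t$-vertex subgraphs have expansion at most $f(t)$. Levi, Moshkovitz, Ron, Rubinfeld and Shapira showed that the threshold for a constant number of inspections is $f(t)=1/(\log t)^{1\pm o(1)}$. We prove the following.
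\begin{itemize}
\item A constant number of inspections suffices for every $\eps$ if and only if $f(t)=o(1/\log t)$. The algorithm is deterministic, and the lower bound allows randomization.
\item The optimal number of inspections is about $\sqrt{T}$, where $T$ is the largest $t$ for which $f(t)\log t$ exceeds a constant multiple of $\eps$. A deterministic algorithm loses at most a factor of $\log n$.
\item With no assumption on expansion, $O(\sqrt n\log^3 n)$ inspections suffice \emph{deterministically}. This is optimal up to the logarithmic factor. The best published bound was $\tilde O(n^{2/3})$, using randomization.
\end{itemize}
\end{abstract}

\section{Introduction}

The usual ways of finding a spanning tree read the whole graph, even if we only want to know the fate of one edge. A \emph{local} algorithm decides on a single edge after a few queries to the graph, and its decisions on different edges must fit together. It cannot produce an exact spanning tree, since a few queries do not distinguish a long path from a long cycle. One therefore asks for a connected spanning subgraph with fewer than $(1+\eps)n$ edges, where $n$ is the number of vertices. For which graphs can this be done with a number of queries independent of $n$, and how many queries are needed?

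Levi, Moshkovitz, Ron, Rubinfeld and Shapira~\cite{LMRRS} tied the first question to expansion. The \emph{expansion} of a graph $H$ is $\phi_H=\min|\partial_H(S)|/|S|$, where $S$ ranges over the nonempty sets containing at most half of the vertices, and $\partial_H(S)$ is the set of edges leaving $S$. A graph is \emph{$f$-non-expanding} if each of its subgraphs $H$ on $t\ge3$ vertices has $\phi_H\le f(t)$. Let $d$ be the degree bound. The main theorem of~\cite{LMRRS} has two parts. For $f(t)=C/(\log t\,(\log\log t)^2)$, a deterministic algorithm makes $d^{2^{2^{O(1/\eps)}}}$ queries. For $f(t)=(70\log\log t)^2/\log t$, every algorithm makes $\Omega(\log\log n)$ queries.

We close the gap between these two functions and find the query complexity on both sides of it. The answer is governed by the quantity
\[
T_f(\delta)=\sup\big(\{2\}\cup\{t\in\mathbb N:\ t\ge3,\ f(t)\log t>\delta\}\big),
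\]
which is finite for all $\delta>0$ exactly when $f(t)=o(1/\log t)$.

\begin{thm}[{\bf Informal Statement}]\label{thm:informal}
Fix $d\ge3$ and an arbitrarily small $\alpha>0$. Let $f$ be non-increasing, with $f(t)\ge4/t$. The bounds below ignore factors polynomial in $1/\eps$.
\begin{itemize}
\item The $f$-non-expanding graphs admit, for every $\eps>0$, an algorithm whose number of queries is independent of $n$ if and only if $f(t)=o(1/\log t)$.
\item The optimal number of queries is $T^{1/2\pm\alpha}$, where $T=T_f(\Theta(\eps))$. A deterministic algorithm achieves $\min\{T^{1+\alpha},\,T^{1/2+\alpha}\log n\}$.
\item For arbitrary connected graphs of degree at most $d$ there is a deterministic algorithm with $O(\sqrt n\log^3n)$ queries.
\end{itemize}
\end{thm}

The precise statements are Theorems~\ref{thm:upper}, \ref{thm:general} and~\ref{thm:lower}. The assumptions on $f$ are used only in the lower bound. The condition $f(t)\ge4/t$ ensures that the family contains the trees of maximum degree $3$.

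The first item covers functions such as $1/(\log t\log\log t)$, for which $\sum_jf(2^j)$ diverges and the recursive cutting argument of~\cite{LMRRS} does not apply. For the function in the upper bound of~\cite{LMRRS}, the second item lowers the complexity from triple exponential to $2^{2^{O(1/\sqrt\eps)}}$, which is tight when $C$ is large enough. For $f(t)=A/\log t$ with a large constant $A=A(\alpha)$, it shows that $n^{1/2-\alpha}$ queries are needed. The third item answers the question, raised in~\cite{LMRRS}, of whether about $\sqrt n$ queries suffice for all bounded-degree graphs, and it does so without randomness.

Two limitations remain. The deterministic bounds that involve $\log n$ use a table that does not depend on the input graph and whose existence is proved by counting. They are bounds on queries and not on running time. Also, for deterministic algorithms whose complexity may not depend on $n$ at all, we only place the exponent of $T$ between $1/2$ and $1$.

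\subsection{Related work}

\subsubsection{Local algorithms for sparse spanning subgraphs}
The problem was introduced by Levi, Ron and Rubinfeld~\cite{LRR}, who proved an $\Omega(\sqrt n)$ lower bound for general bounded-degree graphs. Like the local version of Kruskal's algorithm in~\cite{LRR,LMRRS}, our algorithm rejects an edge only when it finds a cycle on which that edge comes last. The best published upper bound for general graphs is the $\tilde O(n^{2/3})$ of Lenzen and Levi~\cite{LL}. The bound $\tilde O(\sqrt n)$ was obtained for expanders and clusterable graphs by Levi, Medina and Tubul~\cite{LMT}, and for exact spanning trees of expanders by Peng and Wang~\cite{PW}. For minor-free graphs, $\poly(d/\eps)$ queries suffice~\cite{LRR,KSS21}. All of these upper bounds are randomized. We know of no earlier deterministic algorithm for general graphs with $o(n)$ queries.

\subsubsection{Separators and decompositions}
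The decomposition in~\cite{LMRRS} builds on that of Czumaj, Shapira and Sohler~\cite{CSS}. Ours goes through shallow minors. Their connection with separators is due to Plotkin, Rao and Smith~\cite{PRS}, whose greedy construction of a minor is the model for Claim~\ref{clm:first}. Dvo\v r\'ak~\cite{Dvorak} bounded the density of shallow minors, assuming separators of size $t^{1-\Omega(1)}$, by reducing to small minors of polynomial density. Claims~\ref{clm:paths} and~\ref{clm:local} follow the same plan at the scale $t/\log t$.

\subsubsection{Random walks and matrix potentials}
Finding cycles by collisions among about $\sqrt n$ random walks goes back to Goldreich and Ron~\cite{GR}; see also~\cite{CGRSSS}. Kumar, Seshadhri and Stolman~\cite{KSS18} handle unequal return probabilities by stratifying the vertices. This suggested the change of speed in Lemma~\ref{lem:key}. Tracking a trace under rank-one updates is familiar from Batson, Spielman and Srivastava~\cite{BSS}, and Claim~\ref{clm:resistance} is a version of the determinant argument used in online row sampling~\cite{CMP}.

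\subsubsection{Non-expanding graphs of high girth}
The lower bound of~\cite{LMRRS} uses random subgraphs of the hypercube, due to Moshkovitz and Shapira~\cite{MS}. We keep their idea of bounding expansion through a map to $\ell_1$. Our graphs are a smaller variant of the $\mathbb Z_2$-covers of Arzhantseva, Guentner and \v Spakula~\cite{AGS} and of Ostrovskii~\cite{Ost}, followed by a random lift~\cite{AL}.

\subsection{Organization}

Section~\ref{sec:prel} gives the definitions. Section~\ref{sec:upper} proves the upper bounds. We first split a non-expanding graph into pieces of size $T^{1+\alpha}$, using a cutoff function of small energy. We then describe an algorithm that runs random walks from both ends of an edge, along earlier edges only. The main step is to show that the walks meet for all but about $n$ edges, for \emph{every} order of the edges. Different edges therefore need no shared randomness, and this is what allows derandomization. Section~\ref{sec:lower} proves the lower bound. Constants are not optimized, and $\log$ is to base $2$.

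\section{Preliminaries}\label{sec:prel}

The input is a connected simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and maximum degree at most $d$. The algorithm knows $n$ and $d$. A \emph{query} $(v,i)$ returns the $i$-th neighbor of $v$, or reports that there is none. The following definition is that of~\cite{LMRRS}.

\begin{defn}
An \emph{$(\eps,q)$-local sparse spanning graph algorithm} for a family of graphs receives an edge of a connected graph $G$ in the family, makes at most $q$ queries, and accepts or rejects the edge. The same random string is used for all edges, and the set $E'$ of accepted edges depends only on the input graph and this string. The graph $(V,E')$ must always be connected, and $|E'|<(1+\eps)n$ must hold with probability at least $2/3$.
\end{defn}

We call such an algorithm an \emph{$(\eps,q)$-algorithm} for short.

A graph is \emph{$(\delta,T)$-thin} if each of its subgraphs on $t>T$ vertices has expansion at most $\delta/\log t$. Thus an $f$-non-expanding graph is $(\delta,T)$-thin whenever $T\ge T_f(\delta)$. A graph is \emph{$(r,k)$-bounded} if all its balls of radius $r$ have at most $k$ vertices. The \emph{energy} of $g:V\to\mathbb R$ is $\cE(g)=\sum_{xy\in E}(g(x)-g(y))^2$.

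A \emph{depth-$R$ minor} of $G$ is a simple graph whose vertices are disjoint subsets of $V$, called branch sets. Each branch set induces a subgraph of radius at most $R$, and two branch sets may be joined only if $G$ has an edge between them. A depth-$\ell$ minor of a depth-$R$ minor is a minor of depth $R+\ell(2R+1)$.

\section{Upper bound}\label{sec:upper}

This section proves the following two theorems. Throughout, $d\ge2$ and $0<\eps\le1$.

\begin{thm}\label{thm:upper}
For every $\alpha>0$ there are $c,C>0$ with the following property. Let $f$ be any function, and let $T$ be an integer with
\[
T\ge\max\big\{T_f(c\eps/\sqrt d),\ (d/\eps)^C\big\}.
\]
Then the $f$-non-expanding graphs of degree at most $d$ have
\begin{enumerate}
\item[(i)] a randomized $(\eps,T^{1/2+\alpha})$-algorithm,
\item[(ii)] a deterministic $(\eps,T^{1/2+\alpha}\log n)$-algorithm, and
\item[(iii)] a deterministic $(\eps,T^{1+\alpha})$-algorithm.
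\end{enumerate}
\end{thm}

\begin{thm}\label{thm:general}
The family of all graphs of degree at most $d$ has a deterministic $(\eps,q)$-algorithm with $q=O(d^{5/2}\eps^{-5}\sqrt n\log^3n)$.
\end{thm}

The proof of Theorem~\ref{thm:general} does not use Subsection~\ref{sec:decomp}.

\subsection{Decomposition of thin graphs}\label{sec:decomp}

\begin{lem}\label{lem:decomp}
For every $0<\beta\le1$ there are $c_0,C_0>0$ with the following property. Let $0<\delta\le c_0$, let $T\ge\max\{d,\delta^{-C_0}\}$ be an integer, and let $G$ be a $(\delta,T)$-thin $n$-vertex graph of degree at most $d$. Then there is a random pair $(U,g)$, with $U\subseteq V$ and $g:V\to[0,1]$, such that:
\begin{enumerate}
\item[(i)] always $|U|\le\delta^2n$ and $\cE(g)\le C_0d\delta^2n$;
\item[(ii)] each component of the subgraph induced by $\{g>0\}$ always has at most $T^{1+\beta}$ vertices;
\item[(iii)] each vertex $x$ satisfies $\Pr[x\in U\text{ or }g(x)=1]\ge c_0$.
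\end{enumerate}
\end{lem}

We will show that, once a few vertices are deleted, balls of radius about $\delta^{-1}\log T$ are small. Otherwise we will find an expanding subgraph by means of the next claim.

A \emph{path system of length $R$} in $G$ is a simple graph $\Gamma$ with $V(\Gamma)\subseteq V$, in which each edge is assigned a path of $G$ of length at most $R$ between its ends. Two edges of $\Gamma$ \emph{conflict} if they have no common end but their paths intersect.

\begin{clm}\label{clm:paths}
For every $0<\gamma\le1$ there is $c_1=c_1(\gamma)\in(0,1)$ with the following property. Let $A,N,R\ge1$. Suppose that $G$ has a path system of length $R$ with $N$ vertices and at least $AN^{1+\gamma}$ edges, each of which conflicts with at most $c_1A$ others. Then $G$ has a subgraph with more than $A$ vertices and expansion at least $c_1/R$.
\end{clm}

\begin{proof}
Put $\theta=(1-(2/3)^\gamma)/2$, $\kappa=(\theta/4)^{1/\gamma}$ and $c_1=\kappa\theta^2/18$. Pass to a subgraph $\Gamma$ of the system, with $v$ vertices and $m$ edges, that maximizes $m/v^{1+\gamma}$. Then $m\ge Av$, so $v>2A$. Moreover, any $x$ vertices span at most $(x/v)^{1+\gamma}m$ edges.

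Call a partition $(W_1,X,W_2)$ of $V(\Gamma)$ \emph{balanced} if $|W_1|,|W_2|\le2v/3$ and $|X|\le\kappa v$. In such a partition, at most $(2/3)^\gamma m=(1-2\theta)m$ edges lie inside $W_1$ or inside $W_2$. If $x=|X|>0$, split the remaining vertices into at most $v/x$ sets of size at most $x$. This shows that at most $(v/x)(2x/v)^{1+\gamma}m\le\theta m$ edges meet $X$. So at least $\theta m$ edges join $W_1$ to $W_2$.

Sample $j=\lceil2v/\theta\rceil\le3v/\theta$ edges of $\Gamma$, uniformly and independently. With probability at least $1-3^v\ee^{-2v}>1/2$, every balanced partition has a sampled edge between $W_1$ and $W_2$. The expected number of conflicting pairs in the sample is at most $\binom j2c_1A/m\le\kappa v/4$. We can therefore fix a sample with the first property and with at most $\kappa v/2$ conflicting pairs. Let $\Gamma'$ be the graph it forms on $V(\Gamma)$. Choose a set $X_0$ of at most $\kappa v/2$ vertices such that $\Gamma'-X_0$ has no conflicts.

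Let $H$ be the union of $V(\Gamma)$ and the sampled paths, so that $|V(H)|\le4Rv/\theta$. Call the vertices of $\Gamma$ \emph{terminals}. Let $\phi$ be the largest expansion of a subgraph of $H$ with more than $v/2$ vertices. Start with $Y=V(H)$. While $Y$ has more than $v/2$ terminals, delete the edges of a cut attaining the expansion of $H[Y]$, and replace $Y$ by a side containing at least half of its terminals. Each step deletes at most $\phi$ edges per discarded vertex. In total we delete at most $\phi|V(H)|$ edges, and every remaining component has at most $v/2$ terminals.

Consider a deleted edge. The edges of $\Gamma'-X_0$ whose paths use it pairwise share an end, so two terminals cover them all. Add these terminals to $X_0$, for every deleted edge, to obtain a set $X$. The components of $\Gamma'-X$ have at most $v/2$ vertices each, so they can be grouped into two sets of size at most $2v/3$. No sampled edge joins these two sets. Hence
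\[
\kappa v<|X|\le\kappa v/2+8\phi Rv/\theta,
\]
which gives $\phi\ge c_1/R$.
\end{proof}

Claim~\ref{clm:paths} needs a density that is polynomial in the number of vertices. The next claim produces such a density from a large average degree, however many vertices there are.

\begin{clm}\label{clm:local}
Let $b\ge4$, and let $\Gamma$ be a graph with average degree at least $2b^{16}$ and maximum degree at most $b^{19}-1$. Then for some integer $\ell\ge2$, $\Gamma$ has a depth-$\ell$ minor with $N\le b^{19\ell}$ vertices and more than $b^\ell N$ edges.
\end{clm}

\begin{proof}
Suppose not. Pass to a subgraph of minimum degree at least $b^{16}$, and fix a BFS tree from any vertex. Let $B_j$ be the set of vertices of depth at most $j$, and let $h\ge1$ be least with $|B_h|<b^{10}|B_{h-1}|$. Then $|B_{h-j}|\le b^{10(1-j)}|B_{h-1}|$ for $0\le j\le h$. Put $S=b^{20}|B_{h-1}|$.

For $i\ge0$ define a partition $\cP_i$ of $B_h$. Each vertex of depth $\max\{h+1-2^i,0\}$ forms a part together with its descendants in $B_h$, and the vertices of smaller depth are singletons. The parts have radius at most $2^i-1$, and $\cP_i$ refines $\cP_{i+1}$. Let $m_i$ be the number of unordered pairs of distinct adjacent parts of $\cP_i$. We prove by downward induction that
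\begin{equation}\label{eq:mi}
m_i\le Sb^{-5\cdot2^i}.
\end{equation}
If $2^i>h$, there is only one part and $m_i=0$. Otherwise put $\ell=2^{i+1}$. Then $|\cP_i|=|B_{h+1-2^i}|\le Sb^{-5\ell}$, and $m_{i+1}\le Sb^{-5\ell}$ by induction.

Let $m'$ count the pairs $(Y,Z)\in\cP_i\times\cP_{i+1}$ that are disjoint and adjacent. For each $Z\in\cP_{i+1}$ we form two minors, keeping all possible edges. Both have as branch sets the parts of $\cP_i$ inside $Z$. The first also has the parts of $\cP_i$ outside $Z$ that are adjacent to $Z$. The second has instead the other parts of $\cP_{i+1}$ that are adjacent to $Z$.

These are depth-$\ell$ minors. Each of their branch sets meets the ball of radius $\ell$ around the root of $Z$, so they have at most $b^{19\ell}$ vertices. By assumption they have at most $b^\ell$ edges per vertex. Every pair counted by $m_i$ is an edge of a minor of the first kind, and every pair counted by $m'$ is an edge of a minor of the second kind. Summing over $Z$ gives
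\[
m_i\le b^\ell(|\cP_i|+m')\qquad\text{and}\qquad m'\le b^\ell(|\cP_i|+2m_{i+1}).
\]
Hence $m_i\le4Sb^{-3\ell}\le Sb^{-5\ell/2}$, proving~(\ref{eq:mi}).

The parts of $\cP_0$ are singletons, so $B_h$ spans $m_0\le b^{15}|B_{h-1}|$ edges. By the minimum degree it spans at least $b^{16}|B_{h-1}|/2$ edges, a contradiction.
\end{proof}

\begin{clm}\label{clm:first}
There is an absolute constant $c_2>0$ with the following property. Let $T\ge16$ and $1\le r\le\min\{T,c_2\delta^{-1}\log T\}$ be integers. Every $(\delta,T)$-thin $n$-vertex graph $G$ of degree at most $T$ has a set $U$ of at most $n/T$ vertices such that $G-U$ is $(r,T^{73})$-bounded.
\end{clm}

\begin{proof}
Take a maximal family of disjoint sets of exactly $T^{19}$ vertices, each inducing a subgraph of radius at most $r$. Call them \emph{cells}, and let $p\le n/T^{19}$ be their number. By maximality, deleting all the cells leaves an $(r,T^{19})$-bounded graph.

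We maintain a family of disjoint \emph{clusters}, whose union is denoted by $U$. Initially the clusters are $p$ singletons, one center from each cell. Suppose that the ball of radius $2r$ around some vertex $x$ in $G-U$ is adjacent to at least $2T^{16}$ clusters. Take shortest paths in $G-U$ from $x$ to neighbors of $2T^{16}$ of these clusters, and make their union a new cluster. It has radius at most $2r$ and at most $5T^{17}$ vertices. Repeat this step as long as possible.

Suppose that $p\ge1$ and that the step is performed $p$ times. At that moment the clusters form a depth-$2r$ minor with $2p$ vertices, at least $2T^{16}p$ edges, and degrees at most $5T^{18}$. By Claim~\ref{clm:local}, for some $\ell\ge2$ the graph $G$ has a depth-$7r\ell$ minor with $N\le T^{19\ell}$ vertices and more than $T^\ell N\ge T^{\ell/2}N^{1+1/38}$ edges. Join the centers of adjacent branch sets by paths inside the two sets. This gives a path system of length $15r\ell$ with no conflicts. By Claim~\ref{clm:paths}, there is a subgraph $H$ on $t>T^{\ell/2}\ge T$ vertices with
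\[
\phi_H\log t>\frac{c_1(1/38)}{15r\ell}\cdot\frac{\ell\log T}2\ge\delta,
\]
where we take $c_2=c_1(1/38)/30$. This contradicts thinness.

So the process ends with at most $2p$ clusters, and $|U|\le10T^{17}p\le n/T$. Let $B$ be the ball of radius $r$ around a vertex $x$ in $G-U$. If $B$ meets a cell, follow a shortest path inside that cell towards its center, until $U$ is first reached. This shows that the cell contains a vertex of a cluster adjacent to the ball of radius $2r$ around $x$. There are fewer than $2T^{16}$ such clusters. Hence $B$ meets at most $10T^{33}$ cells, and contains at most $10T^{52}$ cell vertices.

Every other vertex of $B$ is reached by a path of length at most $r$ that avoids the cells, and that starts at $x$ or at a neighbor of a cell vertex of $B$. Therefore $|B|\le10T^{52}+(10T^{53}+1)T^{19}\le T^{73}$.
\end{proof}

The next claim lets us lower the exponent $73$ to nearly $1$.

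\begin{clm}\label{clm:second}
Let $0<\gamma\le1/14$ and $c_3=c_1(\gamma)/96$. Let $H$ be a $(\delta,T)$-thin graph on $t$ vertices, where $t^{1-7\gamma}\ge T$. Let $r$ be an integer with $1\le r\le c_3\min\{t^\gamma,\delta^{-1}\log T\}$. Then $H$ has a set $U$ of at most $2rt^{1-\gamma}$ vertices such that $H-U$ is $(r,t^{1-\gamma})$-bounded.
\end{clm}

\begin{proof}
Build a path system on $V(H)$ greedily. At each moment, let $U$ be the set of vertices lying on at least $t^{1+\gamma}$ chosen paths. While two vertices that are not yet joined have distance at most $2r$ in $H-U$, join them by a shortest path of $H-U$. Each path has at most $3r$ vertices, so at the end $|U|\le3r\binom t2/t^{1+\gamma}\le2rt^{1-\gamma}$. Each vertex lies on at most $2t^{1+\gamma}$ paths, so each edge of the system has at most $6c_3t^{1+2\gamma}$ conflicts.

Suppose that a ball of radius $r$ in $H-U$ has more than $t^{1-\gamma}$ vertices. They form a clique of the system. Choose $N=\lfloor t^{1-5\gamma}\rfloor$ of them at random. Given that both ends of an edge are chosen, its expected number of conflicts within the chosen set is at most
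\[
6c_3t^{1+2\gamma}(N/t^{1-\gamma})^2\le6c_3Nt^{-\gamma}\le6c_3N^{1-\gamma}.
\]
So for some choice, at least $\frac12\binom N2\ge N^2/8$ edges have at most $12c_3N^{1-\gamma}$ conflicts each. Apply Claim~\ref{clm:paths} to these edges, with $A=N^{1-\gamma}/8$. Since $t^\gamma\ge1/c_3\ge16$, we have $A\ge t^{1-6\gamma}/16\ge T$. We obtain a subgraph with more than $T$ vertices and expansion at least $c_1(\gamma)/(2r)>\delta/\log T$, a contradiction.
\end{proof}

Finally we need the random partition of Calinescu, Karloff and Rabani~\cite{CKR}, analyzed as in Mendel and Naor~\cite{MN}. We include the short proof.

\begin{clm}\label{clm:padded}
Let $w,m$ be positive integers, and let $H$ be $(2wm,k)$-bounded with $k\le2^m$. There is a random partition of $V(H)$ into parts of size at most $k$, such that each ball of radius $w$ lies inside one part with probability at least $1/2$.
\end{clm}

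\begin{proof}
Choose $i\in\{0,\dots,m-1\}$ and an order of the vertices, uniformly and independently. Assign each vertex to the first vertex within distance $(2i+1)w$ of it. The ball $B(x,w)$ lies inside one part if the first vertex of $B(x,(2i+2)w)$ belongs to $B(x,2iw)$. The probability of this is the average over $i$ of $|B(x,2iw)|/|B(x,(2i+2)w)|$. The geometric mean of these ratios is at least $k^{-1/m}\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Put $\gamma=\beta/14$ and $c=\min\{c_2,c_3\}/148$. Let $w=\lfloor c/\delta\rfloor$, $m=\lceil73\log T\rceil$ and $r=2wm$. Then $r\le\min\{c_2,c_3\}\delta^{-1}\log T$. If $c_0$ is small enough and $C_0$ is large enough, we also have $w\ge c/(2\delta)\ge1$, $T\ge16$ and $r\le c_3T^{\gamma/2}$.

Delete the set given by Claim~\ref{clm:first}, and partition the rest by Claim~\ref{clm:padded}. Then perform $J=\lceil5/\gamma\rceil$ further rounds. In each round, for every part $P$ with $|P|>T^{1+\beta}$, delete the set given by Claim~\ref{clm:second} for $G[P]$, and partition the rest of $P$ by Claim~\ref{clm:padded}. Since $73(1-\gamma)^J<1$, the final parts have size at most $T^{1+\beta}$. The set $U$ of all deleted vertices has size at most $(T^{-1}+2JT^{-\gamma/2})n$. This is at most $\delta^2n$ if $C_0$ is large enough.

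Call a vertex \emph{safe} if it has been deleted, or if its ball of radius $w$ in the graph of undeleted vertices lies inside its part. In each round, a safe vertex stays safe with conditional probability at least $1/2$. So each vertex is safe at the end with probability at least $2^{-J-1}$, and we take $c_0\le2^{-J-1}$.

For $x\notin U$, let $h(x)$ be the distance in $G-U$ from $x$ to the union of the other parts, and put $g(x)=\min\{1,(h(x)-1)/w\}$. Put $g=0$ on $U$. Safe vertices outside $U$ have $g=1$, which gives~(iii). An edge between different parts has $g=0$ at both ends, which gives~(ii). Finally, $g$ changes by at most $1/w$ along each edge of $G-U$. Thus $\cE(g)\le dn/(2w^2)+d|U|$, which gives~(i).
\end{proof}

\subsection{The algorithm}

Order the pairs of vertices lexicographically; any other fixed order would do. For an edge $e=uv$, let $G_e$ be the spanning subgraph formed by the edges that precede $e$, and let $L_e$ be its Laplacian. The edges $e$ whose ends are disconnected in $G_e$ form the spanning tree found by Kruskal's algorithm. We reject $e$ only after finding a path from $u$ to $v$ in $G_e$, so the accepted subgraph is always connected.

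The algorithm has two parameters, $0<\lambda\le1$ and $s\ge1$. A \emph{walk in $G_e$} repeats the following step. With probability $\mu=\lambda/(\lambda+d)$ it stops. Otherwise it picks $i\in\{1,\dots,d\}$ uniformly and queries the $i$-th neighbor of its current vertex. It moves there if that neighbor exists and the edge precedes $e$, and it stays put if not. A walk makes $d/\lambda$ queries in expectation. A walk from $x$ stops at $z$ with probability $\Pi_e(x,z)$, where
\[
\Pi_e=\mu\sum_{j\ge0}(1-\mu)^j(I-L_e/d)^j=\lambda(\lambda I+L_e)^{-1}.
\]

\begin{algorithm}[ht]
\caption{{\bf (Collision test)}}\label{alg:test}
\textbf{Queried edge:} $e=uv$.
\begin{enumerate}
\item From each of $u$ and $v$, run an independent Poisson number of independent walks in $G_e$, with mean $s$. If this requires more than $20sd/\lambda$ queries, halt and accept.
\item If a walk from $u$ and a walk from $v$ stop at the same vertex, reject. Otherwise accept.
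\end{enumerate}
\end{algorithm}

Define the \emph{overlap} of $e=uv$ by
\[
\omega(e)=\sum_{z\in V}\min\{\Pi_e(u,z),\Pi_e(v,z)\}^2.
\]
Call $e$ \emph{easy} if $\omega(e)\ge s^{-2}$, and \emph{hard} otherwise.

\begin{lem}\label{lem:alg}
Suppose that every connected $n$-vertex graph in a family of degree at most $d$ has at most $n-1+\eps n/2$ hard edges. Then these graphs have $(\eps,q)$-algorithms of the following kinds:
\begin{enumerate}
\item[(i)] randomized, with $q=O(sd\lambda^{-1}\log(d/\eps))$;
\item[(ii)] deterministic, with $q=O(sd^2\lambda^{-1}\eps^{-1}\log n)$;
\item[(iii)] deterministic, with $q=O(s^2d^2\lambda^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to accept at most $\eps n/2$ easy edges. Let $e=uv$ be easy, and put $m_z=\min\{\Pi_e(u,z),\Pi_e(v,z)\}$. Ignore the query limit for a moment. The numbers of walks from $u$ and from $v$ that stop at the various vertices are then independent Poisson variables. So the probability of no collision is at most
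\[
\exp\Big(-\sum_z(1-\ee^{-sm_z})^2\Big)\le\exp\Big(-\frac14\sum_z\min\{1,sm_z\}^2\Big)\le\ee^{-1/4}<\frac45.
\]
By Markov's inequality, the limit is exceeded with probability at most $1/10$. Hence Algorithm~\ref{alg:test} rejects $e$ with probability at least $1/10$. In (i) and (ii) we give each pair of vertices its own independent random string, repeat the test, and reject if any repetition rejects.

(i) After $O(\log(d/\eps))$ repetitions, an easy edge is accepted with probability at most $\eps/(3d)$. The expected number of accepted easy edges is then at most $\eps n/6$, and Markov's inequality applies.

(ii) We use a union bound over all inputs, in the manner of Adleman~\cite{Adleman}. After $O(d\eps^{-1}\log n)$ repetitions, an easy edge is accepted with probability at most $(4n)^{-2d/\eps}$. For a fixed input, these events are independent. So more than $\eps n/2$ of them occur with probability at most $2^{dn/2}(4n)^{-dn}$. There are at most $(n+1)^{dn}$ inputs, counting the orders of the neighbor lists. Hence one table of strings works for all of them, and we fix such a table.

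(iii) Since $\sum_zm_z\le1$, some $z$ has $m_z\ge s^{-2}$. We find it by the push procedure of Andersen, Chung and Lang~\cite{ACL}. Start with the row vectors $p=0$ and $r=\mathbf 1_u$. While some $x$ has $r(x)\ge s^{-2}$, remove this mass from $r$, add a $\mu$-fraction of it to $p(x)$, and return the rest to $r$ according to row $x$ of $I-L_e/d$. This preserves the identity $\Pi_e(u,\cdot)=p+r\Pi_e$. There are at most $s^2/\mu$ steps, each making at most $d$ queries.

As $\Pi_e$ is doubly stochastic, at the end all entries of $r\Pi_e$ are less than $s^{-2}$. Thus $p(z)>0$. Do the same from $v$, and reject if the two vectors $p$ have intersecting supports. This rejects every easy edge, and it rejects only if $u$ and $v$ are connected in $G_e$.
\end{proof}

\subsection{Counting the hard edges}

Let $R(e)$ be the effective resistance in $G_e$ between the ends of $e$. It is infinite if they are disconnected. Put $\rho=16/\eps$.

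\begin{clm}\label{clm:resistance}
At most $n-1+\eps n/4$ edges have $R(e)>\rho$.
\end{clm}

\begin{proof}
These edges are the $n-1$ edges of Kruskal's tree and, say, $x\ge1$ others. Insert only these edges, in order, and follow the number of maximal spanning forests. A tree edge leaves this number unchanged. By Kirchhoff's formula, any other edge multiplies it by one plus the current resistance between its ends. By Rayleigh monotonicity, that resistance exceeds $\rho$. Hence $\rho^x\le\binom{n-1+x}x\le(\ee(1+n/x))^x$. If $x\ge\eps n/4$, this gives $\rho\le5\ee/\eps<16/\eps$, a contradiction.
\end{proof}

The following lemma is the main step of the analysis.

\begin{lem}\label{lem:key}
Let $g:V\to\mathbb R$ and $Q=\lambda\sum_xg(x)^2+\cE(g)$. Let $0<\beta\le1/2$ and $Z\ge\max\{2,16\rho Q\}$. Among the edges $e$ that have $R(e)\le\rho$ and an end $u$ with $g(u)=1$, all but at most $64\rho Q/\beta$ satisfy
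\[
\omega(e)\ge\frac{\lambda^2}{d\,Z^{1+2\beta}}.
\]
\end{lem}

The idea is to let the walk move at a different speed at each vertex. This does not change which vertices it visits, so the algorithm need not know the speeds. We choose them by maximizing a potential that is bounded and that increases as edges are inserted. Each edge in the lemma will either raise the potential by $1/4$ or have large overlap.

\begin{proof}
\emph{The potential.} Put $\Lambda=Z^{1+2\beta}$ and $W(\sigma)=\min\{\ee^\sigma,\Lambda\}$. Note that $W(\sigma+\sigma')\le W(\sigma)W(\sigma')$ for $\sigma,\sigma'\ge0$. For $\theta>0$ let
\[
\varphi(\theta)=\int_0^\infty W(\sigma)\ee^{-\sigma\theta}\,d\sigma,\qquad F(\theta)=\int_\theta^\infty\frac{\varphi(y)}y\,dy.
\]
Integration by parts gives $\theta\varphi(\theta)=1+\int_0^{\ln\Lambda}\ee^{\sigma(1-\theta)}d\sigma$. In particular $\theta\varphi(\theta)\le\Lambda$, so $F$ is finite and decreases to $0$. The same identity gives
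\begin{align}
\theta\varphi(\theta)&\le1+\varphi(\theta)&&\text{for all }\theta>0,\label{eq:phi1}\\
\theta\varphi(\theta)&\ge\beta\varphi(\beta)>\Lambda^{1-\beta}\ge Z\ge16\rho Q&&\text{for }\theta\le\beta.\label{eq:phi2}
\end{align}

Let $A=\lambda I+L$, where $L$ is the Laplacian of $G$ with some edge weights in $[0,1]$. Let $D$ be a diagonal matrix with positive entries $D_x$. Define
\[
H=D^{-1/2}AD^{-1/2},\qquad X=D^{-1/2}\varphi(H)D^{-1/2},\qquad J(A,D)=16\rho\,g^{\top}Dg-\tr F(H).
\]
Fix $\eta>0$, and let $\Psi(A)$ be the supremum of $J(A,D)$ over all $D$ with entries at least $\eta$. Increasing an edge weight does not decrease any eigenvalue of $H$, so it decreases neither $J$ nor $\Psi$.

Let $\theta$ be the least eigenvalue of $H$. Then $\theta\,g^\top Dg\le g^\top Ag\le Q$, and so
\[
J(A,D)\le\frac{16\rho Q}\theta-F(\theta)=\int_\theta^\infty\frac{16\rho Q-y\varphi(y)}{y^2}\,dy.
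\]
By~(\ref{eq:phi2}), the right side is at most $16\rho Q/\beta$, and it tends to $-\infty$ as $\theta\to0$. Since $\theta\le(d+1)/\max_xD_x$, the supremum is attained. Taking $D=\eta I$ for the lower bound, we get
\begin{equation}\label{eq:range}
-nF(\lambda/\eta)\le\Psi(A)\le16\rho Q/\beta.
\end{equation}
We have $\frac{\partial}{\partial D_x}\tr F(H)=-(HF'(H))_{xx}/D_x=X_{xx}$. Increasing $D_x$ is always allowed, so a maximizer satisfies
\begin{equation}\label{eq:diag}
X_{xx}\ge16\rho\,g(x)^2\qquad\text{for all }x\in V.
\end{equation}

Now insert the edges of $G$ in order, and consider an edge $e=uv$ with $R(e)\le\rho$ and $g(u)=1$. Let $A=\lambda I+L_e$, let $D$ be a maximizer for $A$, and put $b=\mathbf 1_u-\mathbf 1_v$.

\medskip\noindent\emph{Case 1: $b^\top Xb\ge4\rho$.} Keep $D$ fixed, and give $e$ a weight $w\in[0,1]$. Put $a=D^{-1/2}b$, $A_w=A+wbb^\top$, $H_w=H+waa^\top$ and $h(w)=a^\top\varphi(H_w)a$. Thus $h(0)\ge4\rho$. Write $p(\sigma)=a^\top\ee^{-\sigma H_w}a>0$. Duhamel's formula for the derivative of a matrix exponential gives
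\[
-h'(w)=\int_0^\infty\!\!\int_0^\infty W(\sigma+\sigma')\,p(\sigma)p(\sigma')\,d\sigma\,d\sigma'\le h(w)^2.
\]
So $(1/h)'\le1$, and $h(w)\ge2\rho$ for $w\le1/(4\rho)$. For such $w$, inequality~(\ref{eq:phi1}) gives
\[
\frac{d}{dw}J(A_w,D)=a^\top\varphi(H_w)H_w^{-1}a\ge h(w)-b^\top A_w^{-1}b\ge2\rho-R(e)\ge\rho.
\]
Hence inserting $e$ raises $\Psi$ by at least $1/4$. By~(\ref{eq:range}), this case occurs at most $64\rho Q/\beta+4nF(\lambda/\eta)$ times.

\medskip\noindent\emph{Case 2: $b^\top Xb<4\rho$.} Let $P_\sigma=\exp(-\sigma D^{-1}A)=D^{-1/2}\ee^{-\sigma H}D^{1/2}$. Its entries are nonnegative, since the off-diagonal entries of $-D^{-1}A$ are. For $x\in V$ define a function on $(0,\infty)\times V$ by
\[
\xi_x(\sigma,z)=\sqrt{W(\sigma)/D_z}\;P_{\sigma/2}(x,z).
\]
Since $P_{\sigma/2}D^{-1}P_{\sigma/2}^\top=D^{-1/2}\ee^{-\sigma H}D^{-1/2}$, the $L^2$ inner products are $\langle\xi_x,\xi_y\rangle=X_{xy}$. By~(\ref{eq:diag}) and the assumption of this case,
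\begin{equation}\label{eq:min}
\|\min\{\xi_u,\xi_v\}\|\ge\|\xi_u\|-\|\xi_u-\xi_v\|\ge4\sqrt\rho-2\sqrt\rho=2\sqrt\rho.
\end{equation}

We compare $\xi_x$ with $M=A^{-1}=\Pi_e/\lambda$. We have $M=\int_0^\infty P_\sigma D^{-1}d\sigma$, and hence $P_\sigma M\le M$ entrywise. In particular $P_\sigma(x,z)M(z,z)\le M(x,z)$. As $M(z,z)\ge1/A(z,z)\ge1/(d+1)$, it follows that $P_\sigma(x,z)\le(d+1)M(x,z)$. Therefore
\[
\int_0^\infty\xi_x(\sigma,z)^2\,d\sigma\le\Lambda(d+1)M(x,z)\int_0^\infty\frac{P_{\sigma/2}(x,z)}{D_z}\,d\sigma=2\Lambda(d+1)M(x,z)^2.
\]
For each $z$, apply this with whichever $x\in\{u,v\}$ has the smaller $M(x,z)$, and sum over $z$. With~(\ref{eq:min}) we get $4\rho\le2\Lambda(d+1)\omega(e)/\lambda^2$. Hence $\omega(e)\ge\lambda^2/(d\Lambda)$.

\medskip
Thus at most $64\rho Q/\beta+4nF(\lambda/\eta)$ edges violate the conclusion. Letting $\eta\to0$ proves the lemma.
\end{proof}

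\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\beta=\min\{\alpha,1\}/10$, and take $c_0,C_0$ from Lemma~\ref{lem:decomp}. For a small $c=c(\alpha)$ let
\[
\delta=c\eps/\sqrt d,\qquad\lambda=c^2\eps^2,\qquad Z=16\rho(d+1)T^{1+\beta},\qquad s=\sqrt d\,Z^{1/2+\beta}/\lambda.
\]
The input is $(\delta,T)$-thin, and Lemma~\ref{lem:decomp} applies once $C$ is large enough in terms of $\alpha$ and $c$.

Let $E^*$ be the set of hard edges with $R(e)\le\rho$, and choose one end of each. By Lemma~\ref{lem:decomp}(iii), we can fix $(U,g)$ so that for at least $c_0|E^*|$ of these edges, the chosen end lies in $U$ or has $g=1$.

Write $g=\sum_ig_i$, where the $g_i$ are the restrictions of $g$ to the components of $\{g>0\}$, extended by zero. Let $Q_i$ be the quantity $Q$ of Lemma~\ref{lem:key} for $g_i$. Then $Q_i\le(d+1)T^{1+\beta}$, and
\[
\sum_iQ_i\le\lambda n+\cE(g)\le(1+C_0)c^2\eps^2n.
\]
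Applying Lemma~\ref{lem:key} to each $g_i$ gives
\[
c_0|E^*|\le d|U|+\frac{64\rho}\beta\sum_iQ_i\le c^2\Big(1+\frac{2^{10}(1+C_0)}\beta\Big)\eps n.
\]
For small enough $c$, this yields $|E^*|\le\eps n/4$. Together with Claim~\ref{clm:resistance}, this verifies the assumption of Lemma~\ref{lem:alg}. Finally, $s\le T^{1/2+2\beta}\cdot O_\alpha(\poly(d/\eps))$. For large enough $C$, all the factors $O_\alpha(\poly(d/\eps))$ in the resulting bounds are at most $T^{\alpha/2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $n\ge4$. Put $\beta=1/\log n$, $\lambda=\eps^2/(2^{12}\log n)$ and $s=2\sqrt{dn}/\lambda$. Apply Lemma~\ref{lem:key} with $g\equiv1$ and $Z=n$. Here $Q=\lambda n$ and $Z^{1+2\beta}=4n$. So at most $64\rho\lambda n\log n=\eps n/4$ edges with $R(e)\le\rho$ are hard. The theorem now follows from Claim~\ref{clm:resistance} and Lemma~\ref{lem:alg}(ii).
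\end{proof}

\section{Lower bound}\label{sec:lower}

The next theorem shows that both the threshold and the exponent $1/2$ in Theorem~\ref{thm:upper} are best possible.

\begin{thm}\label{thm:lower}
For every $0<\alpha<1/2$ there are $c,C>0$ with the following property. Let $f$ be non-increasing with $f(t)\ge4/t$, let $0<\eps\le1/4$, and let $T\ge3$ be an integer with $f(T)\log T>C\eps$. Then every $(\eps,q)$-algorithm for the $f$-non-expanding graphs with degree at most $3$ and at most $T$ vertices satisfies
\[
q+1\ge c\,\eps\,T^{1/2-\alpha}.
\]
\end{thm}

If $f(t)\ne o(1/\log t)$, then for small $\eps$ the theorem applies with arbitrarily large $T$. Together with Theorem~\ref{thm:upper}(iii), this gives the first item of Theorem~\ref{thm:informal}.

\subsection{A graph whose lifts are non-expanding}

An \emph{$N$-lift} of a graph $B$ has vertex set $V(B)\times[N]$. For each edge $xy$ of $B$, it has a perfect matching between $\{x\}\times[N]$ and $\{y\}\times[N]$. The \emph{$\ell$-subdivision} of a graph replaces every edge by a path of length $\ell$.

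\begin{lem}\label{lem:base}
There is an absolute constant $K$ such that for every integer $k\ge3$ there is a connected $3$-regular graph, with girth greater than $k$ and at most $2^{Kk}$ vertices, that has the following property. For every $\ell\ge1$, every subgraph of a lift of its $\ell$-subdivision is a forest or has expansion at most $K/(k\ell)$.
\end{lem}

Forests are handled by a standard fact. To prove it, extend the forest to a tree of maximum degree at most $3$, and take the largest branch at a centroid.

\begin{fact}\label{fact:forest}
A forest with $t\ge2$ vertices and degree at most $3$ has a vertex set $S$ with $t/4\le|S|\le t/2$ and $|\partial S|\le1$. In particular, its expansion is at most $4/t$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
By the theorem of Erd\H os and Sachs~\cite{ES}, there is a $3$-regular graph $F$ with girth greater than $k$ and at most $2^{k+2}$ vertices. It has at most $6\cdot4^k$ paths of length $k$. Color its edges uniformly and independently with $m=2^{16}k$ colors. On a given path of length $k$, the probability that at least $k/4$ edges repeat an earlier color is at most $2^k(k/m)^{k/4}=8^{-k}$. So we can fix a coloring in which, on every such path, more than $k/2$ colors appear exactly once.

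On $V(F)\times\{0,1\}^m$, join $(u,x)$ to $(v,y)$ if $uv\in E(F)$ and $x,y$ differ exactly in the coordinate given by the color of $uv$. Our graph $F'$ is a connected component of this graph. It is $3$-regular, has girth greater than $k$, and has at most $2^{k+2+m}$ vertices.

Map the $\ell$-subdivision of $F'$ to $\mathbb Z^m$, by sending $(u,x)$ to $\ell x$ and interpolating linearly along the subdivided edges. Every lift inherits this map, which we denote by $\psi$. Adjacent vertices are mapped to points at $\ell_1$-distance $1$. A cycle in a lift projects to a non-backtracking closed walk in $F$. So it consists of more than $k$ subdivided edges, and any $k$ consecutive ones project to a path. By the choice of the coloring,
\begin{equation}\label{eq:far}
\text{every cycle has vertices $u,v$ with }\|\psi(u)-\psi(v)\|_1>k\ell/2.
\end{equation}

Let $H$ be a $t$-vertex subgraph of a lift, and suppose that $H$ contains a cycle. Then $t>k\ell$. We may assume $k\ell\ge8$, since always $\phi_H\le3$. Put $r=\lfloor k\ell/8\rfloor\ge k\ell/16$. We show that $\phi_H\le13/r$, and for this we may assume $\phi_H\ge3/r$.

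Let $z\in\mathbb Z^m$ be a coordinatewise median of $\psi$ on $V(H)$. The sets $\{\psi_i>j\}$ for $j\ge z_i$ and $\{\psi_i<j\}$ for $j\le z_i$ each contain at most $t/2$ vertices of $H$. Every edge of $H$ leaves exactly one of them. Summing over these sets gives
\[
\phi_H\sum_{v\in V(H)}\|\psi(v)-z\|_1\le|E(H)|\le3t/2.
\]
So at least half of the vertices are mapped to within distance $r$ of $z$. Let $Y_j$ be the set of vertices mapped to within distance $j$ of $z$. For some $j$ with $r\le j<2r$, at most $3t/(2r)$ edges leave $Y_j$. By~(\ref{eq:far}), $H[Y_j]$ is a forest. Fact~\ref{fact:forest} then gives a set $S\subseteq Y_j$ with $t/8\le|S|\le t/2$ and $|\partial_H(S)|\le1+3t/(2r)$. Hence $\phi_H\le8/t+12/r\le13/r$.
\end{proof}

The lower bound of~\cite{LMRRS} concerns $\eps=1/2$ and the graphs isomorphic to a single graph. Using $F'$ in the argument of~\cite[Section~4.2]{LMRRS} improves that statement as well, to $f(t)=O(1/\log t)$ and $q=\Omega(\log n)$.

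\subsection{Proof of the lower bound}

An edge is \emph{revealed} in a run of an algorithm if it is the queried edge or is returned by a query. As in~\cite{LMRRS}, we use the fact that an edge that might be a bridge must be accepted.

\begin{lem}\label{lem:cycle}
Consider an $(\eps,q)$-algorithm for a family that contains all $n$-vertex trees of degree at most $3$, where $n\ge8(q+1)$. Suppose it rejects an edge of an $n$-vertex graph $G$ in which all degrees are $2$ or $3$. Then the revealed edges contain a cycle.
\end{lem}

\begin{proof}
Let $S$ be the set of vertices that occur in the queried edge, the queries or the answers. Then $|S|\le2q+2$. Suppose that the revealed edges form a forest on $S$. Give each $v\in S$ one free slot for each of its unrevealed edges in $G$. All degrees are at least $2$, so each component of the forest has at least two slots.

Use slots to join the components in a chain. At least two slots remain, and at most $3|S|\le n-|S|$. Attach a nonempty path to each remaining slot, using every vertex outside $S$ exactly once. The result is a tree of degree at most $3$, in which the vertices of $S$ have the same degrees as in $G$. Order its neighbor lists to agree with the answers. With the same random string, the algorithm rejects an edge of this tree, a contradiction.
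\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $C=24K^2/\alpha$ and
\[
k=\Big\lfloor\frac{\alpha\log T}K\Big\rfloor,\qquad\ell=\Big\lfloor\frac{1+2\eps}{6\eps}\Big\rfloor,\qquad N=\lfloor\eps T^{1-\alpha}\rfloor.
\]
Then $1/(12\eps)\le\ell\le1/(4\eps)$. If $k<3$ or $N=0$, the theorem is trivial for small $c$. Otherwise it suffices to prove $(q+1)^2\ge\eps N/18$, and so we may assume $q+1\le N/8$.

Let $B$ be the $\ell$-subdivision of the graph in Lemma~\ref{lem:base}. It has at most $T^\alpha/\eps$ vertices. Let $G$ be an $N$-lift of $B$ with independent uniform matchings, and with neighbor lists ordered as in $B$. It has $n\le T$ vertices and $(1+\frac1{3\ell-1})n\ge(1+2\eps)n$ edges.

The graph $G$ is always $f$-non-expanding. Indeed, a $t$-vertex subgraph that is a forest has expansion at most $4/t\le f(t)$. Any other $t$-vertex subgraph has expansion at most
\[
\frac K{k\ell}\le\frac{24K^2\eps}{\alpha\log T}<f(T)\le f(t).
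\]

Next, $G$ is connected with probability at least $1/2$. To see this, relabel the fibers so that the matchings along a spanning tree of $B$ are the identity. At least two edges of $B$ remain, and they carry independent uniform permutations. If $G$ is disconnected, these two permutations have a common invariant set of some size $1\le i\le N/2$. The probability of this is at most $\sum_{1\le i\le N/2}\binom Ni^{-1}\le1/2$.

Let $Y$ be the number of rejected edges if $G$ is connected, and let $Y=0$ otherwise. On a connected input, more than $\eps n$ edges are rejected with probability at least $2/3$. Hence $\mathbb E[Y]\ge\eps n/3$.

For an upper bound, fix the random string, an edge $xy$ of $B$ and an index $i\in[N]$. Run the algorithm, for at most $q$ queries, on the edge of $G$ above $xy$ that is incident with $(x,i)$. Expose the matchings only as they are queried. A query that reveals a new edge returns a uniform vertex among at least $N-q$ candidates, of which at most $2q+2$ have been seen. So the revealed edges contain a cycle with probability at most $q(2q+2)/(N-q)\le4(q+1)^2/N$.

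By Fact~\ref{fact:forest}, the family contains all $n$-vertex trees of degree at most $3$, so Lemma~\ref{lem:cycle} applies. As $G$ has at most $3n/2$ edges, we get $\mathbb E[Y]\le6n(q+1)^2/N$. Comparing the two bounds gives $(q+1)^2\ge\eps N/18$.
\end{proof}

\end{document}
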